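# A short transport proof of stability for the sharp Gagliardo–Nirenberg inequalities

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a direct proof of Seuffert's stability theorem for the sharp Gagliardo–Nirenberg inequalities of Del Pino and Dolbeault. Apart from the Brenier map, it uses only calculus. It needs no concentration-compactness, spectral analysis, symmetrization, flow or earlier stability theorem. It covers the whole range of exponents, including the Sobolev endpoint, and gives a constant in closed form.

## 1. Introduction

### The theorem

Let $n\ge2$ and $1<t<\infty$, with $t\le n/(n-2)$ if $n\ge3$. Put
$$
N=\frac{2t}{t-1},\qquad H(y)=1+|y|^2,\qquad v=H^{-1/(t-1)},\qquad v_{\lambda,a}(y)=\lambda^{n/(2t)}\,v(\lambda(y-a)).
$$
The conditions on $t$ say exactly that $N\ge n$ and $N>2$. Hence
$$
M=\int H^{-N}=\|v\|_{2t}^{2t}\qquad\text{and}\qquad L=\int H^{1-N}=\|v\|_{t+1}^{t+1}
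$$
are finite, and $M\le L$. Integrals are over $\mathbb R^n$ unless indicated otherwise, and $s_n$ denotes the area of $\mathbb S^{n-1}$.

Del Pino and Dolbeault [10] proved the sharp inequality
$$
\|u\|_{2t}\le A_{n,t}\|\nabla u\|_2^{\mu}\|u\|_{t+1}^{1-\mu},\qquad \mu=\frac{n(t-1)}{t[2n-(t+1)(n-2)]},
$$
with equality for the multiples of the $v_{\lambda,a}$. When $N=n$ the factor $\|u\|_{t+1}^{1-\mu}$ is absent, and this is the sharp Sobolev inequality of Aubin and Talenti.

Seuffert's deficit [17] is
$$
\delta_{GN}[u]=\big(A_{n,t}\|\nabla u\|_2^{\mu}\|u\|_{t+1}^{1-\mu}\big)^{\beta}-\|u\|_{2t}^{\beta},\qquad \beta=2t\,\frac{2N-n-2}{2N-n}.
$$
(The exponent $\beta$ is written $4t/2^*$ in [17].) With $\theta=n/(2N-n)$ we have $\beta\mu=2\theta$ and $\beta(1-\mu)=(t+1)(1-\theta)$. Since $v$ gives equality, for $\|u\|_{2t}=\|v\|_{2t}$ the normalized deficit is
$$
\delta(u):=\frac{\delta_{GN}[u]}{\|v\|_{2t}^{\beta}}=X^{\theta}Y^{1-\theta}-1,\qquad X=\frac{\|\nabla u\|_2^2}{\|\nabla v\|_2^2},\quad Y=\frac{\|u\|_{t+1}^{t+1}}{\|v\|_{t+1}^{t+1}}. \tag{1}
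$$

**Theorem.** *Let $u\ge0$ satisfy $\nabla u\in L^2(\mathbb R^n)$ and $\|u\|_{2t}=\|v\|_{2t}$. Then*
$$
\alpha(u):=\inf_{\lambda>0,\ a\in\mathbb R^n}\big\|u^{2t}-v_{\lambda,a}^{2t}\big\|_1\le K\,\delta(u)^{1/2},\qquad K=2N^{3/2}L\Big(1+\frac{1000\,s_n}{M}\Big).
$$

This is the main theorem of [17], with the explicit constant $K_1=K\|v\|_{2t}^{-\beta/2}$ and with no smallness condition on the deficit.

### Previous results

At the Sobolev endpoint the estimate follows from the theorem of Bianchi and Egnell [1]. Their proof combines concentration-compactness with the spectrum of the linearized operator. Carlen and Figalli [4] deduced the case $n=2$, $t=3$ from [1] by lifting to $\mathbb R^4$. Seuffert extended the Bianchi–Egnell theorem to non-integer dimensions [18] and used the same lifting to treat the whole family [17]. Nguyen [16], also starting from [18], obtained a stronger gradient estimate for $t<(2n+1)/(2n-3)$. None of these proofs gives a computable constant.

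Dolbeault and Toscani [12] obtained explicit remainders, which control the fourth power of the $L^1$ distance rather than its square. Bonforte, Dolbeault, Nazaret and Simonov [2] proved stability in relative Fisher information. They give a non-constructive proof by concentration-compactness. Under a tail condition on $u$ they also give a constructive proof, using fast diffusion, Harnack inequalities and a spectral gap.

For the Sobolev inequality, explicit constants were found by Dolbeault, Esteban, Figalli, Frank and Loss [11], and for $L^p$ gradients by Zhou and Zou [20]. Both papers combine a local spectral estimate with a local-to-global rearrangement argument. Further stability estimates for Gagliardo–Nirenberg–Sobolev inequalities appear in [19], whose text I have not seen.

### What is new

The contribution is the proof, together with the constant it gives. The stronger distances of [1, 2, 11, 16] are not treated here.

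The proof does not split into a local and a global part. It has two ingredients.

* The transport proof of the inequality, due to Cordero-Erausquin, Nazaret and Villani [9]. We repeat it in Section 4, keeping the remainder terms.
* A new elementary inequality, Proposition 2, which bounds $\alpha(u)$ by those remainders.

The idea of extracting stability from transport remainders is that of Figalli, Maggi and Pratelli [13] for the isoperimetric inequality. For the Sobolev inequality, transport was combined with symmetrization in [6], giving a non-sharp exponent. The obstacle is that the remainders are weighted by powers of the unknown function $u$, and such weights need not satisfy any Poincaré inequality.

We avoid this obstacle by attaching an optimizer to every point $x$. We follow a segment from $x$ only until the attached optimizer has changed by a fixed factor. Up to that moment the unknown weight is comparable to an explicit one. Stopping costs nothing, because the $L^1$ distance between densities of equal mass depends only on a truncation of their ratio.

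Averaging over segments is the classical way to prove Poincaré inequalities; compare the segment inequality of Cheeger and Colding [5]. Comparison of a negative power of $u$ with a paraboloid is used in a different way, for approximate critical points, by Ciraolo and Gatti [7].

The only outside result we need is the existence and smoothness of the Brenier map. It is due to Brenier [3], McCann [14] and Caffarelli. The form below is [8, Theorem 1], with both domains equal to $\mathbb R^n$.

**Fact.** *Let $F,G$ be smooth positive functions on $\mathbb R^n$ with the same finite integral. Then there is a smooth diffeomorphism $T$ of $\mathbb R^n$, the gradient of a convex function, such that $F=G(T)\det DT$.*

Smoothness is only a convenience; see the remark at the end.

## 2. An integral

**Lemma 1.** *For every $p\in\mathbb R^n$,*
$$
k(p):=\int_0^1\!\!\int\big[H(p-sh)\,H(p+(1-s)h)\big]^{-N}|h|\,dh\,ds\le\pi^2s_n\,H(p)^{1-N}.
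$$

*Proof.* Write $x=p-sh=p-r\omega$ and $y=p+(1-s)h=p+r'\omega$, with $r,r'>0$ and $\omega\in\mathbb S^{n-1}$. Then
$$|h|\,dh\,ds=(r+r')^{n-1}\,dr\,dr'\,d\omega .$$
Put $Q=H(x)H(y)$. Since $p$ lies between $x$ and $y$, we have $Q\ge\max\{H(x),H(y)\}\ge H(p)$.

Let $c=c(\omega)=\big(H(p)-(p\cdot\omega)^2\big)^{1/2}\ge1$. On the line $p+\mathbb R\omega$ we have $H(z)=c^2+(z\cdot\omega)^2$, so the integral of $1/H$ over this line is $\pi/c$. By Cauchy–Schwarz,
$$c\,(r+r')=c\,(y\cdot\omega)-(x\cdot\omega)\,c\le Q^{1/2}.$$
Since $N\ge\frac{n+1}2$, it follows that
$$
(r+r')^{n-1}Q^{-N}\le c^{1-n}Q^{\frac{n-1}2-N}\le c^{1-n}H(p)^{\frac{n+1}2-N}\,Q^{-1}.
$$
Integrating, and using $c^{-n-1}\le c^{-n}$, we get
$$
k(p)\le\pi^2H(p)^{\frac{n+1}2-N}\int_{\mathbb S^{n-1}}c(\omega)^{-n}\,d\omega .
$$
The last integral is $n$ times the volume of the ellipsoid $\{h: H(p)|h|^2-(p\cdot h)^2\le1\}$. One semi-axis of this ellipsoid is $1$ and the others are $H(p)^{-1/2}$. So the integral equals $s_nH(p)^{-\frac{n-1}2}$. ∎

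## 3. The key inequality

Let $u>0$ be a $C^1$ function with $\int u^{2t}=M$, and put
$$
w=u^{1-t},\qquad F=u^{2t}=w^{-N}.
$$
Let $T:\mathbb R^n\to\mathbb R^n$ be *any* $C^1$ map, and define
$$
\sigma=\frac{H(T)}{w},\qquad B=DT-\sigma I,\qquad \xi=\tfrac12\nabla w-T,\qquad g=\|B\|+2\sqrt{\sigma/w}\;|\xi|, \tag{2}
$$
where $\|\cdot\|$ is the operator norm. In the model case $u=v$, $T(x)=x$, we have $\sigma=1$ and $g=0$.

**Proposition 2.** *In this setting,*
$$
\alpha(u)\le2(N-n)\int w^{1-N}|1-\sigma|+\frac{400\,Ns_n}{M}\int w^{1-N}g,
$$
*where the first term is absent if $N=n$.*

*Proof.* **Step 1: a paraboloid at each point.** For $x,y\in\mathbb R^n$ put $h=y-x$ and
$$
q_x(y)=\frac{H\big(T(x)+\sigma(x)h\big)}{\sigma(x)}=w(x)+2\,T(x)\cdot h+\sigma(x)|h|^2 .
$$
Then $q_x(x)=w(x)$. Moreover
$$G_x:=\sigma(x)^{n-N}q_x^{-N}$$
equals $v_{\lambda,a}^{2t}$ with $\lambda=\sigma(x)$ and $a=x-T(x)/\sigma(x)$. We claim that
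$$
|\nabla_x\log q_x(y)|\le g(x)\qquad\text{for all }x,y. \tag{3}
$$

Write $q=q_x(y)$ and evaluate all other functions at $x$. Differentiating $\sigma w=1+|T|^2$ gives $w\nabla\sigma=2B^{\mathsf T}T-2\sigma\xi$. Hence
$$
\nabla_xq=2\xi+2B^{\mathsf T}h+|h|^2\nabla\sigma=2B^{\mathsf T}b+2\kappa\,\xi,\qquad b=h+\frac{|h|^2}{w}T,\quad \kappa=1-\frac{\sigma|h|^2}{w}.
$$
Expanding the square,
$$
|b|^2=\frac{|h|^2}{w}\Big(q-\frac{|h|^2}{w}\Big)\le\frac{q^2}4 .
$$
Next put $Z=T+\sigma h$. Then
$$
\sigma w\,\kappa=1+|T|^2-|Z-T|^2=\big(1-|Z|^2,\,2Z\big)\cdot\big(1,\,T\big).
$$
These two vectors in $\mathbb R^{1+n}$ have lengths $H(Z)=\sigma q$ and $\sqrt{\sigma w}$. So $|\kappa|\le q\sqrt{\sigma/w}$, and (3) follows.

**Step 2: stopped segments.** Define
$$
d(x,z)=N\sup_{y}\big|\log q_x(y)-\log q_z(y)\big| .
$$
By (3), $d(x,z)$ is at most $N$ times the arclength integral of $g$ over $[x,z]$. Since $d$ satisfies the triangle inequality, it is therefore continuous.

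Given $x$ and $y$, move along $z_s=x+s(y-x)$, $0\le s\le1$. Stop the first time that $d(x,z_s)=1$, or at $y$ if this never happens. The bound just stated, applied to the part of the segment travelled, gives
$$
\min\{1,d(x,y)\}\le N|y-x|\int_0^1g(z_s)\,\mathbf 1_{\{d(x,z_s)\le1\}}\,ds. \tag{4}
$$

If $d(x,z)\le1$, then $q_x^{-N}\le e\,q_z^{-N}$ everywhere. Comparing the two sides at infinity gives $\sigma(x)^{-N}\le e\,\sigma(z)^{-N}$, and so $\sigma(x)^{n-N}\le e\,\sigma(z)^{n-N}$. Since $F(x)=q_x(x)^{-N}$, we obtain
$$
F(x)G_x(y)\le e^3\,\sigma(z)^{n-N}\big[q_z(x)\,q_z(y)\big]^{-N}\qquad\text{whenever }d(x,z)\le1. \tag{5}
$$

Multiply (4) by $F(x)G_x(y)$, apply (5) with $z=z_s$, drop the indicator, and integrate in $x$ and $y$. For fixed $s$, the substitution $x=z-sh$, $y=z+(1-s)h$ has Jacobian $1$. With $g,\sigma,T$ evaluated at $z$, we find
$$
\begin{aligned}
J&:=\iint F(x)G_x(y)\min\{1,d(x,y)\}\,dx\,dy\\
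&\le e^3N\int g\,\sigma^{n+N}\int_0^1\!\!\int\big[H(T-s\sigma h)\,H(T+(1-s)\sigma h)\big]^{-N}|h|\,dh\,ds\,dz\\
&=e^3N\int g\,\sigma^{N-1}k(T)\,dz .
\end{aligned}
$$
Now $\sigma^{N-1}H(T)^{1-N}=w^{1-N}$ and $e^3\pi^2<200$. So Lemma 1 yields
$$
J\le200\,Ns_n\int w^{1-N}g. \tag{6}
$$

**Step 3: averaging over the base point.** We have
$$
\frac{G_x(y)}{F(y)}=\sigma(x)^{n-N}\Big(\frac{q_y(y)}{q_x(y)}\Big)^{N}.
$$
Since $\sigma w\ge1$, we also have $\log(1/\sigma)\le(1-\sigma)/\sigma\le w|1-\sigma|$. The inequality $1-r\le\min\{1,\log(1/r)\}$ for $r>0$ therefore gives
$$
\Big(1-\frac{F(y)}{G_x(y)}\Big)_+\le(N-n)\,w(x)\,|1-\sigma(x)|+\min\{1,d(x,y)\}.
$$
Both $F$ and $G_x$ have integral $M$, so for every $x$
$$\alpha(u)\le\|F-G_x\|_1=2\int(G_x-F)_+ .$$
Integrating against $F(x)\,dx$,
$$
M\alpha(u)\le2\iint F(x)\big(G_x(y)-F(y)\big)_+\,dx\,dy\le2M(N-n)\int w^{1-N}|1-\sigma|+2J. \tag{7}
$$
Together with (6), this proves the proposition. ∎

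## 4. Proof of the theorem

If $N>n$ we may assume $u\in L^{t+1}$, since otherwise $\delta(u)=\infty$. Put
$$
E(u)=\frac{t^2-1}{4}\|\nabla u\|_2^2+(N-n)\|u\|_{t+1}^{t+1},\qquad \varepsilon=\frac{E(u)-E(v)}{L},
$$
with the second term of $E$ omitted if $N=n$. We first show that $\varepsilon\ge0$ and
$$
\alpha(u)\le2NL\Big(1+\frac{1000\,s_n}{M}\Big)\sqrt\varepsilon . \tag{8}
$$

**Approximation.** It suffices to prove this when $u$ is smooth, positive, and equal to a multiple of $v$ outside a compact set. Indeed, let $\chi_R=\chi(\cdot/R)$, where $\chi\in C_c^\infty$ is radially nonincreasing and equals $1$ on the unit ball. By Hölder's inequality,
$$\|u\nabla\chi_R\|_2\le CR^{n/N-1}\|u\|_{L^{2t}(|x|>R)}\to0 .$$
So we may multiply $u$ by $\chi_R$, mollify, add a small positive multiple of $v$, and renormalize. This changes $E(u)$ and $\alpha(u)$ arbitrarily little.

**Transport.** For such $u$, let $T$ be given by the Fact with $F=w^{-N}$ and $G=H^{-N}$, and use the notation (2). The matrix $DT$ is symmetric, with positive eigenvalues $\tau_1,\dots,\tau_n$. The equation $F=G(T)\det DT$ and a change of variables give
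$$
\det DT=\sigma^N,\qquad \int w^{1-N}\sigma=\int w^{-N}H(T)=L,\qquad \int w^{-N}|T|^2=L-M. \tag{9}
$$

Let $\phi(r)=r-1-\log r$. By the first identity in (9),
$$
P:=\operatorname{div}T+(N-n)-N\sigma=\sigma\sum_{i=1}^n\phi(\tau_i/\sigma)+(N-n)\,\sigma\,\phi(1/\sigma).
$$
From $\log r\le2(\sqrt r-1)$ we get $\phi(r)\ge(\sqrt r-1)^2$, and hence $|r-1|\le2\sqrt{\phi(r)}+\phi(r)$. So $P\ge0$ and
$$
\|B\|\le2\sqrt{\sigma P}+P,\qquad (N-n)|1-\sigma|\le2\sqrt{(N-n)\,\sigma P}+P. \tag{10}
$$

Integration by parts gives
$$
\int w^{1-N}\operatorname{div}T=(N-1)\int w^{-N}\,\nabla w\cdot T=(N-1)\int w^{-N}\Big(\tfrac14|\nabla w|^2+|T|^2-|\xi|^2\Big).
$$
To justify this, insert $\chi_R$ and let $R\to\infty$. The left side converges monotonically because $\operatorname{div}T\ge0$. Since $w$ is a multiple of $H$ near infinity, $x$ and $\nabla w$ belong to $L^2(w^{-N}dx)$, and so does $T$ by (9). Thus the right side converges. The error term is at most $C\int_{|x|>R}w^{-N}|x||T|$, which tends to $0$.

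Now $(N-1)w^{-N}|\nabla w|^2=(t^2-1)|\nabla u|^2$ and $w^{1-N}=u^{t+1}$. Using (9), we conclude that
$$
\int w^{1-N}P+(N-1)\int w^{-N}|\xi|^2=E(u)-L-(N-1)M. \tag{11}
$$
For $u=v$ and $T(x)=x$ the left side vanishes. Hence
$$
E(v)=L+(N-1)M\le NL, \tag{12}
$$
and the right side of (11) equals $L\varepsilon$. In particular $\varepsilon\ge0$.

**Proof of (8).** If $\varepsilon>1$, then (8) is trivial because $\alpha(u)\le2M\le2L$. Suppose $\varepsilon\le1$. By (9), (11) and Cauchy–Schwarz, each of the integrals
$$
\int w^{1-N}P,\qquad\int w^{1-N}\sqrt{\sigma P},\qquad\int w^{1-N}\sqrt{\sigma/w}\;|\xi|
$$
is at most $L\sqrt\varepsilon$. So (10) gives
$$
\int w^{1-N}g\le5L\sqrt\varepsilon,\qquad (N-n)\int w^{1-N}|1-\sigma|\le\big(2\sqrt{N-n}+1\big)L\sqrt\varepsilon\le NL\sqrt\varepsilon .
$$
Proposition 2 now yields (8).

**Scaling.** Return to a general $u$, with $X,Y$ as in (1). Suppose first that $N>n$. Replacing $u$ by $\lambda^{n/(2t)}u(\lambda\,\cdot)$ multiplies $X$ by $\lambda^{2(N-n)/N}$ and $Y$ by $\lambda^{-n/N}$. It leaves $\|u\|_{2t}$, $\alpha(u)$ and $\delta(u)$ unchanged. Choose $\lambda$ so that $X=Y$. By (1) both then equal $1+\delta(u)$, so
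$$E(u)=(1+\delta(u))\,E(v).$$
If $N=n$, then $\theta=1$ and this identity holds without scaling.

In either case (12) gives $\varepsilon\le N\delta(u)$, and (8) becomes $\alpha(u)\le K\,\delta(u)^{1/2}$. ∎

**Remark (Caffarelli's regularity theory can be avoided).** The proof above is complete, but the Fact can be replaced by the following weaker statement of McCann [14, 15]. There is a convex function, finite everywhere since $F>0$, whose gradient $T$ pushes $F\,dx$ to $G\,dx$. It satisfies $F=G(T)\det D_aT$ almost everywhere, where $DT=D_aT\,dx+D_sT$ is the Lebesgue decomposition of the positive semidefinite measure $DT$.

Define $B,P,g$ using $D_aT$. Then (11) holds with the extra term $S=\int w^{1-N}\,d(\operatorname{tr}D_sT)\ge0$ on the left.

Apply (6) and the second inequality of (7) to mollifications $T_\eta$ of $T$, with $x,y$ restricted to a ball $U$. The points $z_s$ then also lie in $U$. As $\eta\to0$, we have $T_\eta\to T$ boundedly and almost everywhere on $U$, and
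$$
\limsup_{\eta\to0}\int_Uw^{1-N}g_\eta\le\int w^{1-N}g+S .
$$
Letting $U$ exhaust $\mathbb R^n$ gives Proposition 2 with $\int w^{1-N}g+S$ in place of $\int w^{1-N}g$. Since $\int w^{1-N}P+S\le L\varepsilon$, estimate (8) follows with the same constant.
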